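# Uniform decay and the sharp relaxation rate for Ruggeri's nonlinear Navier–Stokes–Fourier model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freistühler and Zhou proved that the linearization of Ruggeri's hyperbolic model decays like $(1+t)^{-3/4}$, uniformly as the three relaxation times tend to zero in fixed proportion. We prove this estimate for the nonlinear system, together with its analogues for derivatives, uniformly in three independent relaxation times. For small relaxation times we also admit large data whose Navier–Stokes–Fourier solution tends to equilibrium. We then show that the solution depends on the relaxation times $\tau$ in a Lipschitz way, up to and including $\tau_i=0$: the error is $O(|\tau-\tau'|(1+t)^{-5/4})$. Matching lower bounds hold for the nonlinear solutions.

## 1. Introduction

### 1.1 The model

Let $\Omega\subset(0,\infty)^2$ be open and convex, and fix $(\bar\rho,\bar\theta)\in\Omega$. The pressure $p$, internal energy $e$, viscosities $\eta,\zeta$ and heat conductivity $\chi$ are smooth functions of $(\rho,\theta)\in\Omega$ with
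$$\rho^2e_\rho=p-\theta p_\theta,\qquad p_\rho,\ e_\theta,\ \eta,\ \zeta,\ \chi>0 .$$
We call these data *the fluid*. A bar denotes evaluation at the reference state. With $\Sigma$ symmetric and trace-free, put
$$V=(\rho-\bar\rho,\,u,\,\theta-\bar\theta),\qquad W=(W_1,W_2,W_3)=(\Sigma/\theta,\ \sigma/\theta,\ q/\theta^2),\qquad E=\rho e+\tfrac12\rho|u|^2 .$$
Ruggeri's system [2], in the form studied in [1, 3, 4], reads on $\mathbb R^3$
$$
\begin{aligned}
&\rho_t+\operatorname{div}(\rho u)=0,\\
&(\rho u)_t+\operatorname{div}\big(\rho u\otimes u+(p+\sigma)I+\Sigma\big)=0,\\
&E_t+\operatorname{div}\big((E+p+\sigma)u+\Sigma u+q\big)=0,\\
&T\{(\rho W)_t+\partial_j(\rho u_jW)\}+\mathcal LV+JW=0 .
\end{aligned}\tag{1.1}
$$
The spatial index $j$ is summed, and
$$T=\operatorname{diag}(\tau_1,\tau_2,\tau_3),\qquad J=\operatorname{diag}(\theta/\eta,\ \theta/\zeta,\ \theta^2/\chi),\qquad \mathcal LV=(\mathring Du,\ \operatorname{div}u,\ \nabla\theta),$$
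where $\mathring Du$ is the symmetric trace-free part of $\nabla u$. Other conventions differ by constant factors in $\eta,\zeta,\chi,\tau_i$.

We take $\tau=(\tau_1,\tau_2,\tau_3)\in[0,1]^3$; any other fixed upper bound works equally well. For $\tau=0$, (1.1) is the Navier–Stokes–Fourier system (NSF). If only some $\tau_i$ vanish, it is a partially relaxed model.

Fix an integer $s\ge3$. A *solution of class $H^s$* has, on bounded time intervals,
$$(V,\sqrt TW)\in L^\infty H^s,\qquad W\in L^2H^s,$$
and $(\rho,\theta)$ in a compact subset of $\Omega$. The initial condition is $(V,TW)|_{t=0}=(V_0,TW_0)$. For $\tau=0$ this is the usual class for NSF. We write $\|\cdot\|$ for the $L^2(\mathbb R^3)$ norm and $\langle t\rangle=1+t$.

### 1.2 Previous results

Freistühler and Zhou [1] treat the *linearization* of (1.1) with $\tau=\epsilon^2\bar\tau$, where $\bar\tau\in(0,\infty)^3$ is fixed and $\epsilon$ is small. Up to a constant change of variables, they prove
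$$\|(V,\epsilon W)(t)\|\le C\langle t\rangle^{-3/4}\|(V_0,\epsilon W_0)\|_{L^1\cap L^2}.\tag{1.2}$$
They leave the nonlinear problem and the quantitative relaxation limit open.

For the nonlinear system, Freistühler proved asymptotic stability for fixed $\tau$ [3] and formation of singularities [6]. In [5] he states convergence to NSF on finite time intervals, by the method of Yong [7].

Uniform global results are known for other models.

* Peng [8] treats isentropic relaxed Euler systems. Peng and Zhao [9] treat a heat-conducting model in one dimension.
* Crin-Barat, Kawashima and Xu [10] relax only the heat flux. For small ill-prepared data in critical spaces they obtain uniform decay and a global error $O(\tau^{1/2})$. They name the fully hyperbolic system as an expected extension.
* Chen, Wang, Zhang and Zhao [11] treat isentropic flow in dimensions $\ge2$, with one relaxation time and a linear Maxwell law without convection. In three dimensions they obtain errors down to $O(\tau\langle t\rangle^{-5/4-k/2})$ for $k\le 2$ derivatives. Their Navier–Stokes solution may be large, provided it decays at the optimal rates. This result needs Navier–Stokes data in $H^{20}$.

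### 1.3 New results

Let $V_0,W_0\in H^s\cap L^1$ and $M>0$. Call $\tau\in[0,1]^3$ **admissible** if $\|(V_0,\sqrt TW_0)\|_{H^s\cap L^1}<M$ and one of the following holds.

* **(A)** $\|(V_0,\sqrt TW_0)\|_{H^3}<\delta$.
* **(B)** $s\ge4$, NSF has a global solution $V^{\rm NS}$ of class $H^s$ with datum $V_0$ such that $\|V^{\rm NS}(t)\|_{H^3}\to0$, and $|\tau|<\tau_*$.

The constants $\delta,\tau_*>0$ are provided by the proof. The first depends only on $s$ and the fluid. The second also depends on $M$ and $V^{\rm NS}$.

Constants in the theorems may depend on $s$, the fluid, $M$ and, in case (B), on $V^{\rm NS}$. **They do not depend on $\tau$ or $W_0$.** In particular, $W_{0,i}$ may be of size $\tau_i^{-1/2}$.

**Theorem 1 (uniform nonlinear decay).** *For every admissible $\tau$, (1.1) has a unique global solution $(V^\tau,W^\tau)$ of class $H^s$, and*
$$\|\nabla^k(V^\tau,\sqrt TW^\tau)(t)\|\le C\langle t\rangle^{-\frac34-\frac k2}\qquad(0\le k\le s),\tag{1.3}$$
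$$\|\nabla^kW_i^\tau(t)\|\le C\langle t\rangle^{-\frac54-\frac k2}+C\mathrm e^{-ct/\tau_i}\|W_{0,i}\|_{H^{s-1}}\qquad(0\le k\le s-1).\tag{1.4}$$
*The last term is absent if $\tau_i=0$. In case (A), for $0\le k\le s$ and with $C$ depending only on $s$ and the fluid,*
$$\|\nabla^k(V^\tau,\sqrt TW^\tau)(t)\|\le C\langle t\rangle^{-\frac34-\frac k2}\Big(\|(V_0,\sqrt TW_0)\|_{H^k}+\|(V_0,TW_0)\|_{L^1}\Big).\tag{1.5}$$

For $k=0$, (1.5) is (1.2) for the nonlinear system, with independent relaxation times and a weaker $L^1$ weight. The $L^1$ norm need not be small.

**Theorem 2 (Lipschitz dependence on the relaxation times).** *For admissible $\tau,\tau'$ and $0\le k\le s-3$,*
$$\|\nabla^k(V^\tau-V^{\tau'})(t)\|\le C\varepsilon\,\langle t\rangle^{-\frac54-\frac k2},\qquad \varepsilon:=|\tau-\tau'|+\|(T-T')W_0\|_{H^{s-2}\cap L^1}.\tag{1.6}$$

Taking $\tau'=0$ gives the global NSF limit. Its rate is $O(|\tau|)$ for bounded $W_0$, without any compatibility condition, and $O(|\tau|^{1/2})$ in general. All partial relaxation limits are included.

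**Theorem 3 (sharpness).** *Let $\tau,\tau'$ be admissible. The constants $c>0$ below depend only on the fluid.*

*(i) If $\mathbf m=\int(\rho_0-\bar\rho,\ \rho_0u_0,\ E|_{t=0}-\bar E)\,dx\neq0$, then $\|V^\tau(t)\|\ge c|\mathbf m|\langle t\rangle^{-3/4}$ for $t\ge t_0$, with $t_0$ independent of $\tau$.*

*(ii) At the reference state, put $c_s^2=p_\rho+\theta p_\theta^2/(\rho^2e_\theta)$ and $\kappa=\big(\tfrac23c_s^2\eta^2,\ c_s^2\zeta^2,\ (\chi p_\theta)^2/(\rho e_\theta)^2\big)$. Then*
$$\liminf_{t\to\infty}t^{5/4}\|(V^\tau-V^{\tau'})(t)\|\ge c\,|\kappa\cdot(\tau-\tau')|\,\Big|\int\rho_0u_0\,dx\Big| .$$

Suppose $\bar p_\theta\ne0$ and the total momentum is nonzero. Then for bounded $W_0$ the NSF error is, for large $t$, exactly of order $|\tau|t^{-5/4}$. No preparation of $W_0$ improves this order.

**Method.** We use cross terms in the tradition of Matsumura–Nishida [12] and Umeda–Kawashima–Shizuta [13]; related functionals for relaxed flows appear in [10, 11]. The gain from the conservative form is as in [14, 11], and the continuation argument for (B) follows Yong's convergence-stability principle, cf. [7]. Two further observations give uniformity and low regularity:

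* A source in the stiff equation can be moved into the conservation laws at the cost of one derivative and no negative power of $\tau$.
* The material derivative of $W$ is controlled in $L^1$ in time, uniformly across all three initial layers.

Implicit constants below never depend on $\tau,\tau',t$ or $\xi$. The constant $c>0$ may decrease from line to line.

## 2. Structure and linear estimates

### 2.1 Two forms of the system

Put $D_t=\partial_t+u\cdot\nabla$, $\Pi=W_1+W_2I$, and $\mathcal BW=(0,\operatorname{div}\Pi,\operatorname{div}W_3)$. Then $\mathcal B=-\mathcal L^*$. The temperature equation is
$$\rho e_\theta D_t\theta+\theta p_\theta\operatorname{div}u+\theta\,\Pi:\nabla u+\operatorname{div}(\theta^2W_3)=0 .$$
Hence (1.1) has the **symmetric form**
$$A^0(V)V_t+A^j(V,W)\partial_jV+\mathcal BW=0,\qquad \rho TD_tW+\mathcal LV+JW=0,\tag{2.1}$$
where $A^0=\operatorname{diag}\big(\frac{p_\rho}{\rho\theta},\frac\rho\theta I_3,\frac{\rho e_\theta}{\theta^2}\big)$ and
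$$A(\xi):=\xi_jA^j=(u\cdot\xi)A^0+\frac1\theta\begin{pmatrix}0&p_\rho\xi^\top&0\\ p_\rho\xi&0&p_\theta\xi+\Pi\xi\\0&(p_\theta\xi+\Pi\xi)^\top&2W_3\cdot\xi\end{pmatrix}.$$
The matrices $A^j$ are symmetric and affine in $W$. Write $\tilde A^j=(A^0)^{-1}A^j$.

If all $\tau_i>0$, (2.1) is symmetric hyperbolic. By [15] and [16, Ch. 2], $H^s$ data with $(\rho_0,\theta_0)$ in a compact subset of $\Omega$ have a unique local solution in $CH^s\cap C^1H^{s-1}$. It continues as long as its $H^3$ norm stays bounded and $(\rho,\theta)$ stays in a compact subset of $\Omega$.

Let $P$ be the Jacobian of $V\mapsto(\rho,\rho u,E)$ at $0$. It is invertible because $e_\theta>0$. Set
$$v=P^{-1}(\rho-\bar\rho,\ \rho u,\ E-\bar E),\qquad w=\rho W/\bar\rho .$$
Call an expression *quadratic* if it equals $\Phi(V)V+\Psi(V)W$ with $\Phi,\Psi$ smooth, independent of $\tau$, and zero at $V=0$. Taylor's formula applied to (1.1) gives the **conservative form**
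$$\bar A^0v_t+\bar A^j\partial_jv+\mathcal Bw=f,\qquad \bar\rho Tw_t+\mathcal Lv+\bar Jw=g,\tag{2.2}$$
$$f=\partial_jN^j,\qquad g=N^0+\mathcal L(v-V)-T\partial_j(\rho u_jW),\qquad N^0=(\rho\bar J/\bar\rho-J)W.\tag{2.3}$$
Here $N^j$, $N^0$, $\rho u_jW$, $v-V$ and $w-W$ are all quadratic. We write $N$ for the list of these expressions.

### 2.2 The linear system

The symbols of $\mathcal L$ and $\mathcal B$ are $iL(\xi)$ and $iL(\xi)^\top$, with $L$ real. For $v=(v_\rho,v_u,v_\theta)$,
$$|L(\xi)v|^2\ge\tfrac12|\xi|^2(|v_u|^2+|v_\theta|^2).$$
Put $\gamma=|\xi|^2/(1+|\xi|^2)$. In this subsection $\tau\in[0,1]^3$, and we consider the Fourier transform of (2.2) with arbitrary sources, omitting hats:
$$\bar A^0v_t+i\bar A(\xi)v+iL^\top w=f,\qquad \bar\rho Tw_t+iLv+\bar Jw=g.\tag{2.4}$$

**Lemma 4.** *There is a real quadratic form $\mathcal I=\mathcal I_\xi(v,Tw)$ with $|\mathcal I|\lesssim|v|^2+|Tw|^2$ such that*
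$$\dot{\mathcal I}+c\gamma|v|^2\lesssim|w|^2+\frac{|\xi|}{1+|\xi|^2}(|v|+|Tw|)(|f|+|g|).\tag{2.5}$$
*If $f=g=0$, then $|(v,\sqrt Tw)(t)|\lesssim\mathrm e^{-c\gamma t}|(v_0,\sqrt Tw_0)|$.*

*Proof.* By (2.4),
$$\tfrac{d}{dt}\operatorname{Re}(\bar\rho Tw,iLv)\le-|Lv|^2+C|\xi||v|(|w|+|g|)+C|\xi||Tw|\big(|\xi||v|+|\xi||w|+|f|\big),$$
$$\tfrac d{dt}\operatorname{Re}(v_u,i\xi v_\rho)\le-\tfrac{\bar p_\rho}{2\bar\rho}|\xi|^2|v_\rho|^2+C|\xi|^2\big(|v_u|^2+|v_\theta|^2+|w|^2\big)+C|\xi||v||f| .$$
Define
$$\mathcal I=(1+|\xi|^2)^{-1}\operatorname{Re}\{(\bar\rho Tw,iLv)+\beta(v_u,i\xi v_\rho)\}$$
with $\beta>0$ small. Young's inequality and $|Tw|\le|w|$ give (2.5).

If $f=g=0$, the energy $H=(\bar A^0v,v)+\bar\rho(Tw,w)$ satisfies $\dot H=-2(\bar Jw,w)$. For small $\beta'>0$, the function $H+\beta'\mathcal I$ is comparable to $H$. Its derivative is at most $-c(\gamma|v|^2+|w|^2)\le-c\gamma H$. ∎

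By the usual frequency splitting, Lemma 4 already gives the linear estimate (1.2), with $\sqrt T$ in place of $\epsilon$, for all $\tau\in[0,1]^3$.

For $0<a\le1$ put $K_a(t)=a^{-1}\mathrm e^{-ct/a}$. Time convolutions are over $[0,t]$. For $a=0$, the expression $K_a*F$ means $F$, and terms $K_a(t)|ay_0|$ are absent.

**Lemma 5.** *Solutions of (2.4) satisfy*
$$|v(t)|\lesssim\mathrm e^{-c\gamma t}(|v_0|+|\xi||Tw_0|)+\int_0^t\mathrm e^{-c\gamma(t-r)}(|f|+|\xi||g|)\,dr .$$

*Proof.* Solve $\bar\rho Ty_t+\bar Jy=g$ with $Ty(0)=Tw_0$. Then
$$|y_i|\lesssim K_{\tau_i}(t)|\tau_iw_{0,i}|+K_{\tau_i}*|g_i|.\tag{2.6}$$
The pair $(v,w-y)$ solves (2.4) with data $(v_0,0)$ and sources $(f-iL^\top y,0)$. After eliminating the components with $\tau_i=0$, this is an ordinary differential system. Apply Duhamel's formula and Lemma 4. Finally, $\mathrm e^{-c'\gamma\,\cdot}*K_a\lesssim\mathrm e^{-c'\gamma t}$ uniformly in $a\le1$ when $c'\le c/2$. ∎

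## 3. Nonlinear energy estimates

In this section all $\tau_i>0$. We use Moser's inequalities [16, Ch. 2]: for $|\alpha|=k$,
$$\|\partial^\alpha(FG)\|\lesssim\|F\|_\infty\|\nabla^kG\|+\|G\|_\infty\|\nabla^kF\|,$$
$$\|[\partial^\alpha,F]G\|\lesssim\|\nabla F\|_\infty\|\nabla^{k-1}G\|+\|G\|_\infty\|\nabla^kF\|.$$
Also, $\|\nabla^k\Phi(V)\|\lesssim\|\nabla^kV\|$ when $\Phi(0)=0$ and $V$ ranges in a compact set. Energy identities of top order are justified by the usual mollification. Write
$$a_k=\|\nabla^kV\|,\quad b_k=\|\nabla^kW\|,\quad\vartheta=\|V\|_{H^3},\quad\mu=\|\nabla V\|_\infty+\|W\|_{W^{1,\infty}},$$
$$\mathcal D=\|\nabla V\|_{H^2}^2+\|W\|_{H^3}^2,\qquad E_k=\sum_{|\alpha|=k}\int\big(A^0\partial^\alpha V\cdot\partial^\alpha V+\rho\,T\partial^\alpha W\cdot\partial^\alpha W\big)dx .$$
Note that $\mu^2\lesssim\mathcal D$.

**Lemma 6.** *Suppose $\vartheta\le R$ and $(\rho,\theta)$ lies in a compact convex set $\mathcal K\subset\Omega$. With constants depending on $R$ and $\mathcal K$,*
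$$\dot E_0+cb_0^2\lesssim\min\{\mu a_0^2,\ \vartheta\mathcal D\},\tag{3.1}$$
$$\dot E_k+cb_k^2\lesssim\mu a_k(a_k+b_k)+\vartheta b_k\big(|\tau|b_k+\min\{b_{k-1},b_k\}\big)\qquad(1\le k\le s).\tag{3.2}$$

*Proof.* Divide the equations (2.1) by $A^0$ and $\rho$, apply $\partial^\alpha$, and multiply back. Then $\partial^\alpha(V,W)$ solves (2.1), with unchanged coefficients and right sides
$$f_\alpha=-A^0\big([\partial^\alpha,\tilde A^j]\partial_jV+[\partial^\alpha,(A^0)^{-1}]\mathcal BW\big),$$
$$g_\alpha=-\rho\big(T[\partial^\alpha,u\cdot\nabla]W+[\partial^\alpha,\rho^{-1}]\mathcal LV+[\partial^\alpha,\rho^{-1}J]W\big).$$
Test with $\partial^\alpha(V,W)$. The terms with $\mathcal B$ and $\mathcal L$ cancel, and the continuity equation turns the $\rho TD_t$ term into an exact time derivative. Besides the sources, there remains $\frac12\int(\partial_tA^0+\partial_jA^j)\partial^\alpha V\cdot\partial^\alpha V$. Since $|\nabla V|\lesssim1$,
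$$|\partial_tA^0+\partial_jA^j|\lesssim|\nabla V|+|W|+|\nabla W| .\tag{3.3}$$
For $\alpha=0$ this gives (3.1), using $\||V|^2\|\le\|V\|_{L^3}\|V\|_{L^6}\lesssim\vartheta a_1$.

For $k\ge1$ we have $\|\nabla\tilde A^j\|_\infty\lesssim\mu$ and $\|\nabla^k\tilde A^j\|\lesssim(1+\|W\|_\infty)a_k+b_k$. Hence $\|f_\alpha\|\lesssim\mu(a_k+b_k)$. The first two terms of $g_\alpha$ are $O(\mu a_k+|\tau|\vartheta b_k)$. The third is $O(\mu a_k+\vartheta b_{k-1})$ by the commutator inequality. It is also $O(\mu a_k+\vartheta b_k)$, by the product inequality applied to $\rho^{-1}J-\bar\rho^{-1}\bar J$. ∎

Let $F^\flat$ denote the Fourier restriction of $F$ to $|\xi|\le1$.

**Proposition 7.** *If $\delta$ is small and $\|(V_0,\sqrt TW_0)\|_{H^3}<\delta$, the $H^s$ solution is global and*
$$\sup_t\|(V,\sqrt TW)\|_{H^3}^2+\int_0^\infty\mathcal D\,dt\lesssim\delta^2 .\tag{3.4}$$
*For $0\le k\le s$ there are functionals $\mathcal E_k\approx\|\nabla^k(V,\sqrt TW)\|^2$ with*
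$$\dot{\mathcal E}_k+c(\mathcal E_k+b_k^2)\lesssim\mu^2\mathcal E_k+\|\nabla^kv^\flat\|^2 .\tag{3.5}$$
*The constants depend only on $s$ and the fluid.*

*Proof.* Work on an interval where $\|(V,\sqrt TW)\|_{H^3}\le\delta_1$, with $\delta_1$ small. Moser's inequalities give
$$\|\nabla^kN\|\lesssim(\vartheta+\mu)a_k+\vartheta b_k,\qquad\|\nabla^k(v-V)\|\lesssim\vartheta a_k,\qquad\|\nabla^kTw\|^2\lesssim E_k .$$
Put $\mathcal I_k=\int|\xi|^{2k}\mathcal I_\xi(\hat v,T\hat w)\,d\xi$, so that $|\mathcal I_k|\lesssim E_k$. By (2.5), Young's inequality and (2.3),
$$\dot{\mathcal I}_k+c\int\gamma|\xi|^{2k}|\hat v|^2d\xi\lesssim\|\nabla^kw\|^2+\|\nabla^k(f,g)\|_{H^{-1}}^2\lesssim b_k^2+(\vartheta^2+\mu^2)a_k^2 .\tag{3.6}$$
For $k=0$ the middle expression is also $O(b_0^2+\vartheta^2\mathcal D)$, because
$$|f|+|g|\lesssim|V|(|\nabla V|+|W|+|\nabla W|)+|\nabla V||W| .$$

Set $\mathcal E_k=E_k+\beta\mathcal I_k$, with $\beta$ small and independent of $\delta_1$. For $1\le k\le3$ we have $a_k\lesssim\min\{\vartheta,\sqrt{\mathcal D}\}$. Moreover,
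$$\sum_{k=0}^3\int\gamma|\xi|^{2k}|\hat v|^2\,d\xi\approx\|\nabla v\|_{H^2}^2\approx\|\nabla V\|_{H^2}^2 .$$
Lemma 6 and (3.6) therefore give $\frac d{dt}\sum_{k\le3}\mathcal E_k+c\mathcal D\lesssim\vartheta\mathcal D$. The right side is absorbed for small $\delta_1$. If $\delta\ll\delta_1$, continuation gives global existence and (3.4).

For (3.5), use $\gamma\ge\frac12$ on $|\xi|\ge1$ to get
$$\int\gamma|\xi|^{2k}|\hat v|^2\,d\xi\ge ca_k^2-C\|\nabla^kv^\flat\|^2 .$$
Combine this with Lemma 6 and (3.6) at the single order $k$. Absorb the terms containing $\vartheta$, and apply Young's inequality to $\mu a_k(a_k+b_k)$. ∎

## 4. Decay

### 4.1 Weighted norms

Put
$$|F|_k=\sum_{l\le k}\langle t\rangle^{l/2}\|\nabla^lF(t)\|,\qquad|F|_{k,1}=\sum_{l\le k}\langle t\rangle^{l/2}\|\nabla^lF(t)\|_{L^1},$$
with $|F|_{-1}=0$. The quantity $|F|_k$ is comparable to $\langle t\rangle^{3/4}$ times the $H^k$ norm of $x\mapsto F(t,\langle t\rangle^{1/2}x)$. The standard Sobolev product estimates in $\mathbb R^3$ therefore give
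$$
\begin{aligned}
&|\nabla F|_k\lesssim\langle t\rangle^{-1/2}|F|_{k+1},\qquad\|F\|_\infty\lesssim\langle t\rangle^{-3/4}|F|_2,\qquad|FG|_{k,1}\lesssim|F|_k|G|_k,\\
&|FG|_k\lesssim\langle t\rangle^{-3/4}|F|_{\max(k,2)}|G|_k,\\
&\langle t\rangle^{k/2}\|[\partial^\alpha,F]G\|\lesssim\langle t\rangle^{-3/4}|F|_s|G|_{k-1}\qquad(1\le|\alpha|=k\le s).
\end{aligned}\tag{4.1}
$$

For a function $\phi\ge0$ of time, extended by zero outside its interval of definition, put
$$[\phi]_{\mathsf p,d}=\sup_{t\ge0}\langle t\rangle^d\|\phi\|_{L^{\mathsf p}(t,t+1)} .$$
Minkowski's inequality, $\langle t\rangle\le\langle r\rangle\langle t-r\rangle$, and division into unit intervals give, uniformly in $a\le1$,
$$[K_a]_{1,d}\lesssim1,\qquad[K_a*\phi]_{\mathsf p,d}\lesssim[\phi]_{\mathsf p,d},\qquad[\mathrm e^{-c\,\cdot}*\phi]_{\infty,d}\lesssim[\phi]_{1,d}.\tag{4.2}$$

Finally, define
$$\mathcal GF(t,\xi)=\mathbf 1_{|\xi|\le1}\,|\xi|\int_0^t\mathrm e^{-c|\xi|^2(t-r)}|\hat F(r,\xi)|\,dr .$$
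On the unit ball, $|\xi|^l\mathrm e^{-c|\xi|^2t}$ has $L^2$ norm $O(\langle t\rangle^{-3/4-l/2})$ and $L^\infty$ norm $O(\langle t\rangle^{-l/2})$. Hence
$$\||\xi|^k\mathcal GF\|\lesssim\langle t\rangle^{-\frac54-\frac k2}\int_0^{t/2}\|F\|_{L^1}dr+\int_{t/2}^t\langle t-r\rangle^{-\frac54}\|\nabla^kF\|_{L^1}dr .$$
Dividing the integrals into unit intervals yields
$$\||\xi|^k\mathcal GF(t)\|\lesssim\langle t\rangle^{-d-k/2}\,[\,|F|_{k,1}]_{1,d}\qquad\text{for }d\in\{\tfrac34,\tfrac54\}.\tag{4.3}$$

### 4.2 Solutions that become small

**Proposition 8.** *Let all $\tau_i>0$, and let $\delta$ be small. Suppose a solution with data in $H^s\cap L^1$ exists on $[0,t_0]$ and $\|(V,\sqrt TW)(t_0)\|_{H^3}<\delta$. Then it is global, and*
$$[\,|(V,\sqrt TW)|_s]_{\infty,3/4}+[\,|W|_s]_{2,3/4}\le C.\tag{4.4}$$
*Here $C$ depends only on $s$, the fluid, a compact set containing $(\rho,\theta)$ on $[0,t_0]$, and upper bounds for*
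$$t_0,\qquad\|(V_0,TW_0)\|_{L^1},\qquad\|(V,\sqrt TW)\|_{L^\infty(0,t_0;H^s)}+\|W\|_{L^2(0,t_0;H^s)}.$$
*If $t_0=0$, then (1.5) holds.*

*Proof.* Proposition 7 applies from time $t_0$. Fix a finite $t_1>t_0$. For $k\le s$, let $\Lambda_k$ be the left side of (4.4), with $k$ in place of $s$ and with the functions restricted to $[t_0,t_1]$.

Leibniz' rule and interpolation give
$$\|\nabla^kN\|_{L^1}\lesssim\sum_{l\le k}a_l(a_{k-l}+b_{k-l})\lesssim a_0(a_k+b_k)+b_0a_k .$$
By (3.4), on $[0,t_1]$ we thus have
$$[\,|N|_{k,1}]_{1,3/4}\le C_0+C\delta\Lambda_k .$$
Here $C$ depends only on $s$ and the fluid. The constant $C_0$ accounts for $[0,t_0]$ and vanishes if $t_0=0$.

For $|\xi|\le1$, (2.3) gives $|\hat f|+|\xi||\hat g|\lesssim|\xi||\hat N|$. Lemma 5 and (4.3) yield, for $l\le k$,
$$\|\nabla^lv^\flat(t)\|\lesssim\langle t\rangle^{-\frac34-\frac l2}\big(\|(v_0,Tw_0)\|_{L^1}+C_0+\delta\Lambda_k\big).$$
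Since $\int_{t_0}^\infty\mu^2dt\lesssim1$, Gronwall's inequality in (3.5) gives
$$\mathcal E_l(t)+\int_{t_0}^t\mathrm e^{-c(t-r)}b_l^2\,dr\lesssim\mathrm e^{-c(t-t_0)}\mathcal E_l(t_0)+\int_{t_0}^t\mathrm e^{-c(t-r)}\|\nabla^lv^\flat\|^2dr .$$
Consequently
$$\Lambda_k\lesssim\langle t_0\rangle^{\frac34+\frac k2}\|(V,\sqrt TW)(t_0)\|_{H^k}+\|(v_0,Tw_0)\|_{L^1}+C_0+\delta\Lambda_k ,$$
with an implicit constant depending only on $s$ and the fluid. Absorb the last term and let $t_1\to\infty$. ∎

This fixes $\delta$.

## 5. Comparing two solutions

No smallness is assumed in this section, and relaxation times may vanish. We consider solutions of class $H^s$ on a finite interval $[0,t_1]$ such that
$$(\rho,\theta)\in\mathcal K,\qquad[\,|V|_s]_{\infty,3/4}+[\,|W|_s]_{2,3/4}+\|V_0\|_{H^s\cap L^1}\le R,\tag{D}$$
where $\mathcal K\subset\Omega$ is compact and convex. Constants depend on $\mathcal K$ and $R$, but **not on $t_1$**.

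**Lemma 9.** *Assume (D). Let $a\in[0,1]$, $k\le s-1$, and $aD_ty+\rho^{-1}J_iy=F$. If $a>0$, suppose $y\in L^\infty H^{k+1}$. Then*
$$|y|_k\lesssim K_a(t)\|ay(0)\|_{H^k}+K_a*|F|_k .$$

*Proof.* For $a=0$ this follows from (4.1). For $a>0$ let $Y_l^2=\sum_{|\alpha|=l}\int\rho|\partial^\alpha y|^2dx$. By (4.1) and (D),
$$\langle t\rangle^{l/2}\|[\partial^\alpha,u\cdot\nabla]y\|\lesssim\langle t\rangle^{-2}|y|_l,\qquad\langle t\rangle^{l/2}\|[\partial^\alpha,\rho^{-1}J_i]y\|\lesssim|y|_{l-1}.$$
Testing the differentiated equation with $\rho\,\partial^\alpha y$ gives
$$a\dot Y_l+\big(c-Ca\langle t\rangle^{-2}\big)Y_l\lesssim\langle t\rangle^{-l/2}\big(|F|_l+|y|_{l-1}\big).$$
Since $\langle t\rangle^{-2}$ is integrable, Gronwall's inequality gives
$$\langle t\rangle^{l/2}Y_l\lesssim K_a(t)\,aY_l(0)+K_a*(|F|_l+|y|_{l-1}).$$
Here polynomial weights have been absorbed by decreasing $c$ in $K_a$. In the same sense, $K_a*K_a\lesssim K_a$. Induction on $l$ finishes the proof. ∎

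Now let $(V,W)$ and $(V',W')$ satisfy (D), with the same data and with relaxation times $\tau_i\ge\tau_i'$ for all $i$. Let $\varepsilon$ be as in (1.6), and put
$$n=s-3,\qquad\varphi=1+\langle t\rangle^{3/4}(|W|_s+|W'|_s).$$
Then $[\varphi]_{2,0}\lesssim1$. For each $i$ with $\tau_i>\tau_i'$, define
$$h_i=\rho D_tW_i=-\tau_i^{-1}(\mathcal LV+JW)_i\in L^\infty H^{s-1},\qquad G_i=(\tau_i-\tau_i')h_i .$$
Put $G_i=0$ otherwise. Thus $(V,W)$ solves (1.1) with $T'$ in place of $T$ and with $-G$ on the right of the last equation.

**Lemma 10.** *We have $[\,|G|_{n+1}]_{1,7/4}\lesssim\varepsilon$, and $\||\xi|^k\mathcal GG(t)\|\lesssim\varepsilon\langle t\rangle^{-5/4-k/2}$ for $k\le n$.*

*Proof.* Apply $D_t$ to $\tau_ih_i=-(\mathcal LV+JW)_i$:
$$\tau_iD_th_i+\rho^{-1}J_ih_i=F_i,\qquad F=-\mathcal LV_t-u\cdot\nabla\mathcal LV-(D_tJ)W .\tag{5.1}$$
By (2.1) and (4.1), $|V_t|_{s-1}\lesssim\varphi\langle t\rangle^{-5/4}$. Hence $|F|_{s-2}\lesssim\varphi^2\langle t\rangle^{-7/4}$. Lemma 9 and (4.2) give
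$$[\,|h_i|_{s-2}]_{1,7/4}\lesssim B_i:=1+\|W_{0,i}\|_{H^{s-2}\cap L^1}.\tag{5.2}$$
Since $\sum_i(\tau_i-\tau'_i)B_i\lesssim\varepsilon$, the first claim follows.

For the second claim, split the integral defining $\mathcal GG$ at $t/2$. The later part contributes at most
$$C\int_{t/2}^t\langle t-r\rangle^{-1/2}\|\nabla^kG\|\,dr\lesssim\varepsilon\langle t\rangle^{-5/4-k/2}.$$

For the earlier part, freeze the coefficients in (5.1) and (2.1):
$$\tau_i\partial_th_i+\bar\rho^{-1}\bar J_ih_i=-(\mathcal LV_t)_i+R_1,\qquad V_t=-(\bar A^0)^{-1}(\bar A^j\partial_jV+\mathcal BW)+R_2 .$$
Cauchy–Schwarz gives
$$\|R_1\|_{L^1}+\|R_2\|_{L^1}\lesssim\varphi^2\langle t\rangle^{-2}+\|h_i\|_{H^1},$$
and by (5.2) the time integral of this is $O(B_i)$. For $|\xi|\le1$ we also have $|\tau_i\hat h_i(0,\xi)|\lesssim B_i$. Solving the equation for $\hat h_i$ as in (2.6) and integrating in time, we obtain
$$\int_0^{t/2}|\hat h_i|\,dr\lesssim B_i+|\xi|^2\int_0^{t/2}|(\hat V,\hat W)|\,dr\qquad(|\xi|\le1).$$
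So the earlier part contributes at most
$$C\varepsilon\Big(\langle t\rangle^{-\frac54-\frac k2}+\langle t\rangle^{-\frac{k+3}2}\int_0^{t/2}\|(V,W)\|\,dr\Big)\lesssim\varepsilon\langle t\rangle^{-\frac54-\frac k2}.\qquad∎$$

**Proposition 11.** *Under these assumptions, $|V-V'|_n\lesssim\varepsilon\langle t\rangle^{-5/4}$ on $[0,t_1]$.*

*Proof.* **Step 1: removing the stiff source.** Solve the linear transport equations
$$T'D_ty+\rho^{-1}Jy=-\rho^{-1}G,\qquad T'y(0)=0,$$
which are algebraic in the components with $\tau_i'=0$. The solution lies in $L^\infty H^{s-1}$, as the source does. Lemmas 9 and 10 give
$$[\,|y|_{n+1}]_{1,7/4}\lesssim\varepsilon .\tag{5.3}$$

Put $z=V-V'$ and $Z=W-W'-y$. Then $(z,T'Z)$ vanishes initially, and
$$
\begin{aligned}
z_t+\tilde A^j\partial_jz+(A^0)^{-1}\mathcal BZ&=f_1,\\
T'D_tZ+\rho^{-1}(\mathcal Lz+JZ)&=g_1 .
\end{aligned}\tag{5.4}
$$
The coefficients are evaluated at $(V,W)$. Writing $\{\cdot\}_\Delta$ for the value at $(V,W)$ minus the value at $(V',W')$, the sources are
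$$f_1=-\{\tilde A^j\}_\Delta\,\partial_jV'-\{(A^0)^{-1}\}_\Delta\,\mathcal BW'-(A^0)^{-1}\mathcal By,$$
$$g_1=-T'\{u\}_\Delta\cdot\nabla W'-\{\rho^{-1}\}_\Delta\,\mathcal LV'-\{\rho^{-1}J\}_\Delta\,W' .$$
Let $X=|(z,\sqrt{T'}Z)|_n$. Since $\tilde A^j$ is affine in $W$, (4.1) gives
$$|f_1|_n\lesssim\langle t\rangle^{-3/2}(\varphi X+|Z|_n)+|y|_{n+1},\qquad|g_1|_n\lesssim\varphi\langle t\rangle^{-3/2}X .\tag{5.5}$$

**Step 2: energy estimate.** For $k\le n$, form $\mathcal E_k=E_k+\beta\mathcal I_k$ as in Section 3, with $T'$ in place of $T$. Both terms are now evaluated on $(z,Z)$. For small $\beta$ we have $\mathcal E_k\approx\|\nabla^k(z,\sqrt{T'}Z)\|^2$.

Differentiate (5.4) as in Lemma 6. By (4.1), after multiplication by $\langle t\rangle^{k/2}$:

* the commutators in the first equation are $O(\langle t\rangle^{-2}(\varphi X+|Z|_n))$ in $L^2$;
* those in the second are $O(\langle t\rangle^{-2}X+|Z|_{k-1})$ in $L^2$.

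The left side of (3.3) is $O(\varphi\langle t\rangle^{-3/2})$.

To apply (2.5), freeze the coefficients of (5.4) at the reference state, and call the resulting sources $f_2,g_2$. Write each new first-order term as $F\partial_jH=\partial_j(FH)-(\partial_jF)H$. Then (4.1) and (5.5) give
$$\langle t\rangle^{k/2}\|\nabla^k(f_2,g_2)\|_{H^{-1}}\lesssim\langle t\rangle^{-3/2}(\varphi X+|Z|_n)+|y|_{n+1}.$$
In (2.5) these sources are multiplied only by $z$ and $T'Z$, which $X$ controls. Altogether,
$$\langle t\rangle^k\big(\dot{\mathcal E}_k+c\|\nabla^k(z,Z)\|^2\big)\lesssim|z^\flat|_n^2+|Z|_{k-1}^2+\varphi\langle t\rangle^{-3/2}X(X+|Z|_n)+X|y|_{n+1}.$$

Put $\mathcal H=\sum_{k\le n}\nu^k\langle t\rangle^k\mathcal E_k\approx X^2$. A small fixed $\nu>0$ absorbs the terms $|Z|_{k-1}^2$. Differentiating the time weights costs $C\langle t\rangle^{-1}\mathcal H$. Young's inequality and $|z^\flat|_n\le X$ now give
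$$\dot{\mathcal H}+c(\mathcal H+|Z|_n^2)\lesssim\varphi^2\langle t\rangle^{-2}\mathcal H+\sqrt{\mathcal H}\,\big(|z^\flat|_n+|y|_{n+1}\big).\tag{5.6}$$
We have $\mathcal H(0)=0$ and $\int\varphi^2\langle t\rangle^{-2}dt\lesssim1$. By (5.3) and (4.2),
$$X(t)\lesssim\varepsilon\langle t\rangle^{-7/4}+\int_0^t\mathrm e^{-c(t-r)}|z^\flat|_n\,dr .\tag{5.7}$$
In particular, $X\lesssim\varepsilon\mathrm e^{Ct}$ by Gronwall's inequality.

Let $\Lambda=[X]_{\infty,5/4}$, which is finite because $t_1$ is. Integrating (5.6) over a unit interval and using (5.3), we get
$$\sup_{[t,t+1]}|z|_n+\int_t^{t+1}|W-W'|_n\,dr\lesssim\min\big\{\varepsilon\mathrm e^{Ct},\ (\Lambda+\varepsilon)\langle t\rangle^{-5/4}\big\}.\tag{5.8}$$

**Step 3: low frequencies.** The pair $(v-v',w-w')$ solves (2.2) with $T'$ and zero data. Its sources are the differences of (2.3), formed with $T'$, with the additional term $-G$ in the second equation. By Lemma 5,
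$$|\hat v-\hat v'|\lesssim\mathcal G(N-N')+\mathcal GG\qquad(|\xi|\le1).\tag{5.9}$$
Since $N$ is quadratic, (4.1) gives
$$|N-N'|_{n,1}\lesssim\langle t\rangle^{-3/4}\big(\varphi|z|_n+|W-W'|_n\big),\qquad|z-(v-v')|_n\lesssim\langle t\rangle^{-3/2}|z|_n .$$
Let $S\ge1$. Use the first bound in (5.8) for $t\le S$ and the second for $t>S$:
$$[\,|N-N'|_{n,1}]_{1,5/4}+[\,|z-(v-v')|_n]_{\infty,5/4}\le C_S\varepsilon+CS^{-3/4}\Lambda .$$
By (5.9), (4.3) and Lemma 10, a bound of the same form holds for $[\,|z^\flat|_n]_{\infty,5/4}$. Then (5.7) gives $\Lambda\le C_S\varepsilon+CS^{-3/4}\Lambda$, with $C$ independent of $S$. Choose $S$ large. ∎

Every solution of class $H^s$ with our data satisfies (D) on a bounded interval, for some $\mathcal K$ and $R$. Taking $\tau=\tau'$ in Proposition 11 therefore proves **uniqueness** for every $\tau\in[0,1]^3$.

## 6. Proofs of Theorems 1 and 2

**Positive relaxation times, case (A).** Proposition 8 with $t_0=0$ gives global existence, (4.4) and (1.5).

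**Positive relaxation times, case (B).** Choose $t_*\ge1$ such that $\|V^{\rm NS}\|_{H^3}\le\delta/4$ on $[t_*-1,t_*]$. Choose $\delta'\in(0,\delta/4)$ so small that, for $t\le t_*$, the condition
$$\|V-V^{\rm NS}\|_{H^3}\le\delta'\tag{6.1}$$
keeps $(\rho,\theta)$ in a fixed compact convex subset of $\Omega$. Consider an interval of existence $[0,t_1]\subset[0,t_*]$ on which (6.1) holds.

Lemma 6 applies. For small $\tau_*$ the term $|\tau|\vartheta b_k^2$ is absorbed. Young's inequality and a small fixed $\nu>0$ give, for $m\in\{3,s\}$,
$$\frac d{dt}\sum_{k\le m}\nu^kE_k+c\|W\|_{H^m}^2\lesssim(1+\mu^2)\|V\|_{H^m}^2 .\tag{6.2}$$

First take $m=3$. Since $\|W\|_{W^{1,\infty}}\lesssim\|W\|_{H^3}^{5/6}\|W\|^{1/6}$, the right side, including its implicit constant, is at most $\frac c2\|W\|_{H^3}^2+C(1+b_0^2)$. To remove $Cb_0^2$, add a large multiple of (3.1). The right side of (3.1) is $O(1+\|W\|_{H^3})$, which Young's inequality handles. Thus $\int_0^{t_1}\mu^2dt\le C$.

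Gronwall's inequality in (6.2) with $m=s$ now gives
$$\sup_{[0,t_1]}\|(V,\sqrt TW)\|_{H^s}^2+\int_0^{t_1}\|W\|_{H^s}^2dt\le C,\tag{6.3}$$
independently of $\tau$ and $t_1\le t_*$.

Hence (D) holds on $[0,t_1]$, with uniform constants, for both $V$ and $V^{\rm NS}$. Proposition 11 with $\tau'=0$ gives
$$\|V-V^{\rm NS}\|\lesssim|\tau|+\|TW_0\|_{H^{s-2}\cap L^1}\lesssim|\tau|^{1/2}.$$
Interpolation with the $H^4$ bound gives $\|V-V^{\rm NS}\|_{H^3}\le C|\tau|^{1/8}\le\delta'/2$ for small $\tau_*$. Both solutions are continuous in $H^3$. By continuation, the solution exists on $[0,t_*]$ and satisfies (6.1) and (6.3) there.

By (6.3) there is $t_0\in[t_*-1,t_*]$ with $\|W(t_0)\|_{H^3}\le C$. For small $\tau_*$,
$$\|(V,\sqrt TW)(t_0)\|_{H^3}\le\delta/2+C|\tau|^{1/2}<\delta .$$
Proposition 8 gives global existence and (4.4).

**Vanishing relaxation times.** Let $\tau$ be admissible, and put $\tau^{(m)}_i=\max\{\tau_i,1/m\}$. These are admissible for large $m$, because the defining inequalities are strict. The corresponding solutions satisfy (D) uniformly on all intervals.

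By Proposition 11, $V^{(m)}$ is Cauchy in $L^\infty(0,\infty;L^2)$. By interpolation it converges uniformly in $(t,x)$. A subsequence of $W^{(m)}$ converges weakly in $L^2_{\rm loc}H^s$. System (1.1) is affine in $W$, so its weak formulation, including the initial condition, passes to the limit. The bounds (4.4) and, in case (A), (1.5) persist by lower semicontinuity.

**Conclusion.** Estimate (1.3) is contained in (4.4). Estimate (1.4) is Lemma 9 applied to
$$\tau_iD_tW_i+\rho^{-1}J_iW_i=-\rho^{-1}(\mathcal LV)_i,$$
whose right side is $O(\langle t\rangle^{-5/4})$ in $|\cdot|_{s-1}$. This proves Theorem 1.

For Theorem 2, the componentwise minimum $\tau''$ of $\tau$ and $\tau'$ is admissible. Apply Proposition 11 to the pairs $(\tau,\tau'')$ and $(\tau',\tau'')$, and let $t_1\to\infty$. ∎

## 7. Proof of Theorem 3

By (4.4) and (4.1),
$$[\,\|N\|_{L^1}]_{1,3/2}\lesssim1,\qquad\|v-V\|\lesssim\langle t\rangle^{-9/4}.\tag{7.1}$$
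It therefore suffices to prove both statements with $v$ in place of $V$. We normalize the Fourier transform so that $\hat v_0(0)=P^{-1}\mathbf m$. The data and $N$ are integrable, so (2.4) defines $\hat v,\hat w$ for every $\xi$.

### Part (i)

Let $(v^*,w^*)$ solve (2.4) with zero sources and data $(\hat v_0,0)$. By Lemma 5, (4.3) and (7.1),
$$\|\hat v-v^*\|_{L^2(|\xi|\le1)}\lesssim\langle t\rangle^{-5/4}.$$
Lemma 4 gives $|v^*|\lesssim|\hat v_0|$. Formula (2.6), with source $-iLv^*$, then gives $|w^*|\lesssim|\xi||\hat v_0|$. The identity $\dot H=-2(\bar Jw^*,w^*)$ yields
$$(\bar A^0v^*,v^*)\ge\big(c-C\langle t\rangle|\xi|^2\big)|\hat v_0|^2 .$$
Integrate over $\langle t\rangle|\xi|^2\le c/(2C)$ and use the continuity of $\hat v_0$ at $0$. This gives $\|v^*\|_{L^2(|\xi|\le1)}\ge c|\mathbf m|\langle t\rangle^{-3/4}$ for large $t$, uniformly in $\tau$, and (i) follows.

### Part (ii)

We compute the effect of $\tau$ on the phase of sound waves.

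**The acoustic mode.** Fix $\omega\in S^2$. The eigenvalues of $\bar A(\omega)$ relative to $\bar A^0$ are $0$ (triple) and $\pm c_s$. An eigenvector for $c_s$ is
$$\psi=\psi_*\big(\bar\rho,\ c_s\omega,\ \bar\theta\bar p_\theta/(\bar\rho\bar e_\theta)\big),$$
where $\psi_*>0$ is chosen so that $\psi^\top\bar A^0\psi=1$. Direct computation gives
$$(L(\omega)\psi)^\top\bar J^{-1}T\bar J^{-1}L(\omega)\psi=\psi_*^2\bar\theta^{-2}\,\kappa\cdot\tau .\tag{7.2}$$
The function $m(\omega):=\psi^\top\bar A^0\hat v_0(0)$ is a constant plus $\psi_*c_s\bar\theta^{-1}\,\omega\cdot\int\rho_0u_0\,dx$. Hence
$$\int_{S^2}m(\omega)^2d\omega\ge c\,\Big|\int\rho_0u_0\,dx\Big|^2.\tag{7.3}$$

The NSF symbol $i\bar A(\xi)+L^\top\bar J^{-1}L$ is complex symmetric. Since $c_s$ is simple, for small $\xi=|\xi|\omega$ this symbol has, relative to $\bar A^0$, an eigenvalue $\lambda=ic_s|\xi|+O(|\xi|^2)$ with eigenvector $\psi_\xi\to\psi$. Neither depends on $\tau$.

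Put $\mathfrak a=\psi_\xi^\top\bar A^0\hat v$. Substituting $\hat w=\bar J^{-1}(\hat g-iL\hat v-\bar\rho T\hat w_t)$ in the first equation of (2.4) gives
$$\partial_t(\mathrm e^{\lambda t}\mathfrak a)=\mathrm e^{\lambda t}\big\{i\bar\rho\,(L(\xi)\psi_\xi)^\top\bar J^{-1}T\hat w_t+|\xi|\mathcal N\big\},\tag{7.4}$$
where $|\xi|\mathcal N=\psi_\xi^\top(\hat f-iL^\top\bar J^{-1}\hat g)$. By (2.3), $|\mathcal N|\lesssim\|N(t)\|_{L^1}$, which is integrable in time. For fixed $t$ and $\omega$, $\mathcal N$ has a limit as $|\xi|\to0$.

Lemma 5, (2.6) and (7.1) also give, for $|\xi|\le1$,
$$|\hat v|\lesssim1,\qquad\int_0^t|\hat w|\,dr\lesssim1+t|\xi|,\qquad|T\hat w(t)|\lesssim|\xi|+\langle t\rangle^{-3/2}.\tag{7.5}$$

**The diffusive scale.** Fix $\varkappa\in(0,1]$, set $\xi=\varkappa\omega/\sqrt t$, and let $t\to\infty$. Then $\mathrm e^{\lambda r}$ is bounded for $0\le r\le t$. Define
$$\mathcal V=\frac1t\int_0^t\mathrm e^{\lambda r}\hat v\,dr,\qquad\mathcal W=\int_0^t\mathrm e^{\lambda r}\hat w\,dr .$$
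By (7.5), $\mathcal V$ and $|\xi|\mathcal W$ are bounded. Integration by parts gives
$$\int_0^t\mathrm e^{\lambda r}T\hat w_r\,dr=-T\hat w_0(0)-\lambda T\mathcal W+o(1).\tag{7.6}$$
The same integration by parts shows that this integral is $O(1)$ for every upper limit in $[0,t]$. By (7.4), $\mathrm e^{\lambda r}\mathfrak a(r)=\mathfrak a(0)+O(|\xi|)$ on $[0,t]$. Therefore $\psi^\top\bar A^0\mathcal V\to m(\omega)$.

Multiply both equations of (2.4) by $\mathrm e^{\lambda r}$ and integrate over $[0,t]$:
$$t\big(i\bar A(\xi)-\lambda\bar A^0\big)\mathcal V=O(1),\qquad\bar J\mathcal W=-itL(\xi)\mathcal V+O(1).$$
Dividing the first relation by $t|\xi|\to\infty$ gives $(\bar A(\omega)-c_s\bar A^0)\mathcal V\to0$. Since $c_s$ is simple, $\mathcal V\to m(\omega)\psi$. The second relation then gives
$$\lambda\mathcal W\to c_s\varkappa^2m(\omega)\,\bar J^{-1}L(\omega)\psi .$$

Integrate (7.4), insert (7.6) and (7.2), and apply dominated convergence to the term $\mathcal N$:
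$$\sqrt t\,\big(\mathrm e^{\lambda t}\mathfrak a(t)-\mathfrak a(0)\big)\to\varkappa\,\beta_\tau(\omega)-ic_1\varkappa^3m(\omega)\,\kappa\cdot\tau,\qquad c_1=\bar\rho c_s\psi_*^2\bar\theta^{-2}.$$
Here $\beta_\tau(\omega)$ collects the contributions of $T\hat w_0(0)$ and $\mathcal N$. It does not depend on $\varkappa$.

**Conclusion.** The quantities $\lambda$, $\psi_\xi$ and $\mathfrak a(0)$ are the same for $\tau$ and $\tau'$. Subtract the two limits. Plancherel's theorem and Fatou's lemma give
$$\liminf_{t\to\infty}t^{5/2}\|v-v'\|^2\ge c\int_{S^2}\!\int_0^1\big|\varkappa(\beta_\tau-\beta_{\tau'})(\omega)-ic_1\varkappa^3m(\omega)\,\kappa\cdot(\tau-\tau')\big|^2\varkappa^2\,d\varkappa\,d\omega .$$
In $L^2((0,1),\varkappa^2d\varkappa)$, the function $\varkappa^3$ has positive distance from the span of $\varkappa$. So the inner integral is at least $c\,m(\omega)^2|\kappa\cdot(\tau-\tau')|^2$, whatever the value of $\beta_\tau-\beta_{\tau'}$. Now (7.3) proves (ii). ∎
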